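\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,stmaryrd,booktabs,enumitem}
\usepackage[noend,ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Gr}{\textnormal{\textsc{Gr}}}
\newcommand{\MEC}{\textnormal{\textsc{M}}}
\newcommand{\SP}{\textnormal{\textsc{ScaledPlurality}}}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Impartial Selection Under Matroid Constraints with Arbitrary Scores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In impartial selection, agents score one another and some of them are selected, in such a way that no agent has any influence on its own probability of selection.
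For matroid constraints, Cembrano, Klimm, and Merino obtained approximation ratios of $\frac14$ in general, $\frac12$ when each agent scores at most one other agent, and $\frac13$ for simple graphic matroids with binary scores. They asked whether $\frac14$ can be beaten for matroids without the sparsity assumption.
We give an impartial mechanism with ratio $\frac{3-\sqrt5}{2}\approx0.382$ for every matroid and arbitrary nonnegative scores.
It selects each agent in proportion to its chance of entering a greedy solution after its own votes are deleted and all totals are multiplied by independent random factors.
We show that no mechanism that looks only at these totals can exceed~$\frac37$.
The same analysis gives a truthful $\frac{3+\sqrt5}{2}$-approximation for matroid auctions with private interdependent valuations that are submodular over signals, where the previous factor was~$5$ for a single item.
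\end{abstract}

\maketitle

\section{Introduction}

Committees that award grants, accept papers, or fill positions often rely on the opinions of the people who compete for them. A participant who rates a rival honestly may then lose to that rival. \emph{Impartiality}, proposed by Alon et al.~\cite{AFPT} and by Holzman and Moulin~\cite{HM}, removes this conflict: the probability that an agent is selected must not depend on the scores that it gives. Picking the agents with the highest totals violates this requirement, so the question is how much has to be given up. A mechanism is \emph{$\alpha$-optimal} if the expected total score of the agents it selects is always at least $\alpha$ times that of a best feasible set.

Cembrano, Klimm, and Merino~\cite{CKM} studied this question when the scores are arbitrary nonnegative numbers and the feasible sets form an independence system. Matroids are a central case. They can express a bound on the number of winners, quotas for several tracks, or the requirement that the winners can be matched to positions. The general guarantee of~\cite{CKM} is~$\frac14$. It comes from splitting the agents at random into voters and candidates, and it makes no use of the matroid structure. Two special cases are shown there to admit more. If every agent scores at most one other agent, the best possible ratio is~$\frac12$. If the scores are binary and the feasible sets are the forests of a simple graph, a ratio of~$\frac13$ is attainable. Whether $\frac14$ can be beaten for matroids in general was left open. To our knowledge, with weighted scores this was open even for the selection of a single agent.

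\subsection{Our Contribution and Techniques}

We answer this question with an impartial mechanism that is $\frac{3-\sqrt5}{2}$-optimal for all matroids and all score matrices (Theorem~\ref{thm:main}). This removes both restrictions from the result for graphic matroids and also raises its ratio; see Table~\ref{tab:results}.

\begin{table}[tb]
\centering\small
\begin{tabular}{@{}lccc@{}}
\toprule
 & \multicolumn{2}{c}{\textbf{All matroids}} & \textbf{Simple graphic}\\
 & arbitrary scores & binary scores & binary scores\\
\midrule
\textbf{Lower bound} \cite{CKM} & $1/4$ & $1/4$ & $1/3$\\
\textbf{Lower bound} (Thm.~\ref{thm:main}) & $0.3819\ldots$ & $0.3819\ldots$ & $0.3819\ldots$\\
\textbf{Upper bound} \cite{AFPT,CKM} & $1/2$ & $1/2$ & $5/6$\\
\textbf{Upper bound, score-based} (Thm.~\ref{thm:ub}) & $3/7$ & & \\
\bottomrule
\end{tabular}
\medskip
\caption{Approximation ratios of impartial mechanisms when agents may score any number of other agents.}
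\label{tab:results}
\end{table}

We start from the rule that calls an agent a \emph{candidate} if it belongs to the greedy solution once its own votes are deleted. This rule is impartial and captures every agent of the optimum, but it can produce far too many candidates. We therefore multiply the total score of each agent by an independent random factor, which is $0$ with probability $1-q$ and uniform on $[0,1]$ otherwise. The key observation concerns an agent that loses, that is, falls below the threshold set by the other agents. Conditioned on losing, it is within a fraction $\varepsilon$ of that threshold with probability at most~$q\varepsilon$. To lower its threshold by this fraction, it must have supplied an $\varepsilon$-fraction of the score of some winner. The fractions supplied to any one winner sum to at most~$1$, so the expected number of candidates in any set is at most $1+q$ times its rank. An exchange argument shows that the greedy solution for the scaled scores retains a $(1-\frac1{4q})$-fraction of the optimum. Optimizing over $q$ gives the ratio. The analysis is tight, and an exactly impartial version runs in expected polynomial time at an arbitrarily small loss.

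The mechanism is \emph{score-based}: the probability of an agent depends only on the totals that remain after its votes are deleted. We show that such mechanisms cannot be better than $\frac37$-optimal (Theorem~\ref{thm:ub}). We do not close the gap to the general upper bound of~$\frac12$, and we do not improve the bounds of~\cite{CKM} for knapsack constraints or for arbitrary independence systems.

Finally, our proof uses little about how the scores arise, and it carries over to auctions with interdependent values. For private valuations that are submodular over signals, it yields a truthful $\frac{3+\sqrt5}{2}\approx2.618$-approximation of the optimal welfare under any matroid constraint (Theorem~\ref{thm:auction}). Eden et al.~\cite{EFMM} obtained a factor of~$5$ for a single item and left the matroid case open.

\subsection{Related Work}

For binary scores and a single winner, Alon et al.~\cite{AFPT} proved the bounds $\frac14$ and $\frac12$, and Fischer and Klimm~\cite{FK} attained~$\frac12$ with the permutation mechanism. Bousquet, Norin, and Vetta~\cite{BNV} studied instances with a large maximum score, and Bjelde, Fischer, and Klimm~\cite{BFK} the selection of up to $k$ agents. Weighted scores were considered for deterministic mechanisms by Cembrano, Griesbach, and Stahlberg~\cite{CGS}, whose ratio deteriorates with the number of agents for fixed~$k$.

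The candidate rule is due to Tamura and Ohseto~\cite{TO} and was extended to matroids in~\cite{CKM}. From the latter work we take the idea of checking each rank inequality in the corresponding restriction of the matroid. The same rule appears in auctions with private interdependent valuations~\cite{EGZ,EFMM}. The closest precedent for our mechanism is the \emph{randomized candidate filtering} of Eden et al.~\cite{EFGMM}, a $5.55$-approximation for a single item. It rounds all values to a common random grid, breaks ties at random, and allocates in proportion to the probability of being a candidate. We follow this template, including its reliance on a self-bounding inequality. The new elements are the independent multipliers and the conditional estimate that charges all additional candidates to one greedy solution. Running a greedy algorithm on independently scaled weights is familiar from online matching~\cite{AGKM}. For $q=1$, our factor $\frac34$ also matches the one found in~\cite{BNV} for the permutation mechanism, which likewise sees a uniformly random fraction of a large score.

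When the valuation functions are public and submodular over signals, Eden et al.~\cite{EFFGK} gave a $4$-approximation for all downward-closed constraints and a lower bound of~$2$. The factor $2$ is attained for binary signals~\cite{AT}. For a single item and general signals, Lu, Sun, and Zhou~\cite{LSZ} obtained $3.315$. Feldman~\cite{F26} recently obtained~$3$ and showed that this is optimal among universally truthful mechanisms. Our auction is truthful in expectation, so the latter bound does not apply to it.

\section{Preliminaries}

Let $E$ be a set of $m$ agents. For $\kappa\in\RR^E_+$ and $S\subseteq E$ we write $\kappa(S)\coloneqq\sum_{j\in S}\kappa(j)$, and $\llbracket\cdot\rrbracket$ denotes the indicator of a statement. For a matroid $(E,\cI)$ with rank function~$r$, we let $\spn(S)\coloneqq\{i\in E\mid r(S+i)=r(S)\}$. An agent $i$ with $r(\{i\})=0$ is a \emph{loop}; it may give scores but cannot be selected. See Oxley~\cite{Ox} for background.

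A \emph{matroid instance} $\Gamma=(E,\cI,W)$ consists of a matroid and a matrix $W\in\RR_+^{E\times E}$ with zero diagonal, where $w_{ij}$ is the score that $i$ gives to~$j$. The total score of $j$ is $\sigma_W(j)\coloneqq\sum_{i\in E}w_{ij}$, and $W_{-i}$ arises from $W$ by setting row~$i$ to zero. A \emph{selection mechanism} $\MEC$ maps each instance to a lottery over~$\cI$, and $\MEC_i(\Gamma)$ is the probability that $i$ is selected. The mechanism is \emph{impartial} if $\MEC_i(\Gamma)$ depends on $W$ only through $W_{-i}$. It is \emph{$\alpha$-optimal} if, on every instance,
\[
\sum_{i\in E}\sigma_W(i)\,\MEC_i(\Gamma)\ \ge\ \alpha\max_{I\in\cI}\sigma_W(I).
\]
Both properties concern only the marginal probabilities, whose feasible values are known.

\begin{lemma}[Edmonds~\cite{Ed}]\label{lem:edmonds}
A vector $p\in\RR^E_+$ is the vector of marginals of a lottery over $\cI$ if and only if it lies in the polytope
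$Q\coloneqq\{p\in\RR^E_+\mid\sum_{i\in S}p_i\le r(S)\text{ for all }S\subseteq E\}$.
\end{lemma}

Given $\kappa\in\RR^E_+$, list the agents with $\kappa(j)>0$ by nonincreasing weight, breaking ties by a fixed order on~$E$. The \emph{greedy set} $\Gr(\kappa)$ consists of the listed agents that are not spanned by their predecessors. It is independent, and its intersection with any initial segment of the list spans that segment. The \emph{threshold} of an agent $i$ that is not a loop is
\[
\tau_i(\kappa)\coloneqq\min\bigl\{t\ge0\bigm| i\notin\spn(\{j\in E-i\mid\kappa(j)>t\})\bigr\}.
\]

\begin{lemma}\label{lem:greedy}
Let $\kappa\in\RR^E_+$ and let $i$ be an agent that is not a loop. Then
\begin{enumerate}[label=(\roman*)]
\item\label{g:mon} $\tau_i(\kappa)$ does not depend on $\kappa(i)$ and is nondecreasing in the other coordinates;
\item\label{g:thr} $i\in\Gr(\kappa)$ if $\kappa(i)>\tau_i(\kappa)$, and $i\notin\Gr(\kappa)$ if $\kappa(i)<\tau_i(\kappa)$ or $\kappa(i)=0$;
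\item\label{g:del} if $i\notin\Gr(\kappa)$, then setting $\kappa(i)$ to zero does not change the greedy set;
\item\label{g:span} if $0<t\le\tau_i(\kappa)$, then $i\in\spn(\{j\in\Gr(\kappa)\mid\kappa(j)\ge t\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{g:mon} follows from the monotonicity of the span. For~\ref{g:thr}, if $\kappa(i)>\tau_i(\kappa)$, then all predecessors of $i$ have weight above $\tau_i(\kappa)$ and so do not span~$i$. If $0<\kappa(i)<\tau_i(\kappa)$, the agents of weight above $\kappa(i)$ precede $i$ and span it. If $\kappa(i)=0$, then $i$ is not listed. For~\ref{g:del}, removing from the list an agent that is spanned by its predecessors does not change the span of the predecessors of any other agent. For~\ref{g:span}, choose $t'\in[0,t)$ such that no weight lies strictly between $t'$ and~$t$. Since $t'<\tau_i(\kappa)$, the initial segment $\{j\mid\kappa(j)\ge t\}$ spans~$i$, and this segment is spanned by its intersection with $\Gr(\kappa)$.
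\end{proof}

\section{Matroid Constraints}\label{sec:matroids}

This section proves our main result.

\begin{theorem}\label{thm:main}
There is an impartial selection mechanism that is $\frac{3-\sqrt5}{2}$-optimal on all matroid instances.
\end{theorem}

Fix $q\in(0,1]$. Let $u=(u_j)_{j\in E}$ be independent \emph{multipliers}, each equal to $0$ with probability $1-q$ and uniform on $[0,1]$ otherwise. Thus $\PP[u_j>t]=q(1-t)$ for $t\in[0,1]$. For $\sigma\in\RR^E_+$, write $u\sigma$ for the vector with entries $u_j\sigma(j)$, and let
\[
P_i(\sigma)\coloneqq\PP\bigl[i\in\Gr(u\sigma)\bigr].
\]
Our mechanism, \SP, is given in Algorithm~\ref{alg:sp}. The multipliers serve only to define the vector~$p$. The selected set is drawn from any lottery with these marginals.

\begin{algorithm}[h]
\SetAlgoNoLine
\KwIn{a matroid instance $\Gamma=(E,\cI,W)$.}
\KwOut{a vector $p\in Q$ of selection probabilities.}
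$q\gets\frac{1+\sqrt5}{4}$\;
\For{$i\in E$}{
$p_i\gets\frac{1}{1+q}\,P_i(\sigma_{W_{-i}})$\;
}
{\bfseries return} $p$
\caption{\SP}
\label{alg:sp}
\end{algorithm}

To see the effect of the multipliers, suppose that one of $m\ge2$ agents is to be selected and that everyone gives a score of $1$ to everyone else. After deleting its votes, each agent has score $m-1$ and sees all others at $m-2$. Without scaling, all $m$ agents are candidates. With scaling and $q=1$, each is a candidate with probability $1-\frac{m-2}{m-1}\cdot\frac{m-1}{m}=\frac2m$. Lemma~\ref{lem:count} below shows that this total of $1+q$ per unit of rank is the worst case, and Lemma~\ref{lem:value} bounds the score lost by scaling.

We first record two consequences of Lemma~\ref{lem:greedy}. Let $i$ be an agent that is not a loop. Its threshold $\tau_i(u\sigma)$ is determined by the other multipliers $u_{-i}$, and $u_i\sigma(i)$ has no atom other than~$0$. Hence, given $u_{-i}$, almost surely
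\begin{equation}\label{eq:thr}
i\in\Gr(u\sigma)\quad\Longleftrightarrow\quad u_i\sigma(i)>\tau_i(u\sigma).
\end{equation}
Together with part~\ref{g:mon}, and since $P_i=0$ for loops, this shows for every agent $i$ that
\begin{equation}\label{eq:mon}
P_i(\sigma)\text{ is nondecreasing in }\sigma(i)\text{ and nonincreasing in the other coordinates.}
\end{equation}

The next lemma is the reason for our choice of distribution. It says that an agent that loses is unlikely to lose narrowly, whatever its score.

\begin{lemma}\label{lem:narrow}
For all $s,\tau\ge0$ and $\varepsilon\in[0,1]$,
\[
\PP\bigl[(1-\varepsilon)\tau<u_is\le\tau\bigr]\ \le\ q\varepsilon\,\PP[u_is\le\tau].
\]
\end{lemma}

\begin{proof}
If $s=0$, the left-hand side is zero. Otherwise let $t\coloneqq\min\{\tau/s,1\}$. The event on the left implies $(1-\varepsilon)t<u_i\le t$, so its probability is at most $q\varepsilon t$. On the other hand, $\PP[u_is\le\tau]=1-q+qt\ge t$.
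\end{proof}

We now isolate what we need to know about the deletion of votes. Call vectors $(\sigma^i)_{i\in E}$ in $\RR^E_+$ a \emph{family of estimates} of $\sigma\in\RR^E_+$ if, for all $i,j\in E$,
\begin{equation}\label{eq:est}
\sigma^i(j)\le\sigma(j),\qquad \sigma^i(i)=\sigma(i),\qquad \sum_{k\in E}\bigl(\sigma(j)-\sigma^k(j)\bigr)\le\sigma(j).
\end{equation}
The vectors $\sigma_{W_{-i}}$ form a family of estimates of $\sigma_W$, because $\sigma_W(j)-\sigma_{W_{-i}}(j)=w_{ij}$ and $w_{ii}=0$.

\begin{lemma}\label{lem:count}
If $(\sigma^i)_{i\in E}$ is a family of estimates of $\sigma$, then
\[
\sum_{i\in S}P_i(\sigma^i)\le(1+q)\,r(S)\qquad\text{for every }S\subseteq E.
\]
\end{lemma}

\begin{proof}
We may assume that $S$ contains no loops, as they contribute to neither side. Set all coordinates outside $S$ to zero, in $\sigma$ and in every $\sigma^i$. This preserves~\eqref{eq:est}, and by~\eqref{eq:mon} it does not decrease the left-hand side. We may therefore assume that $\sigma$ vanishes outside~$S$. The random set $B\coloneqq\Gr(u\sigma)$ is then an independent subset of~$S$, so $|B|\le r(S)$.

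Let $\varepsilon_{ij}\coloneqq1-\sigma^i(j)/\sigma(j)$ if $\sigma(j)>0$, and $\varepsilon_{ij}\coloneqq0$ otherwise. By~\eqref{eq:est}, these numbers are nonnegative and $\sum_{i\in E}\varepsilon_{ij}\le1$ for every~$j$. We claim that
\begin{equation}\label{eq:charge}
P_i(\sigma^i)\ \le\ \PP[i\in B]+q\,\EE\Bigl[\sum_{j\in B}\varepsilon_{ij}\Bigr]\qquad\text{for every }i\in S.
\end{equation}
This implies the lemma, since summing over $i\in S$ gives
\[
\sum_{i\in S}P_i(\sigma^i)\le\EE[|B|]+q\,\EE\Bigl[\sum_{j\in B}\sum_{i\in S}\varepsilon_{ij}\Bigr]\le(1+q)\,\EE[|B|]\le(1+q)\,r(S).
\]

To prove~\eqref{eq:charge}, fix $i\in S$ and condition on $u_{-i}$. Let $B_0$ be the greedy set of the vector obtained from $u\sigma$ by setting coordinate $i$ to zero, and let
\[
\tau\coloneqq\tau_i(u\sigma),\qquad\tau'\coloneqq\tau_i(u\sigma^i),\qquad\varepsilon\coloneqq\max_{j\in B_0}\varepsilon_{ij},
\]
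where $\varepsilon\coloneqq0$ if $B_0$ is empty. All four are determined by~$u_{-i}$.

We first show that $\tau'\ge(1-\varepsilon)\tau$. This is trivial if $\tau=0$. Otherwise, by parts~\ref{g:mon} and~\ref{g:span} of Lemma~\ref{lem:greedy}, the set $J\coloneqq\{j\in B_0\mid u_j\sigma(j)\ge\tau\}\subseteq E-i$ spans~$i$. Every $j\in J$ satisfies
\[
u_j\sigma^i(j)=(1-\varepsilon_{ij})\,u_j\sigma(j)\ge(1-\varepsilon)\tau.
\]
So for every $t<(1-\varepsilon)\tau$, the agents $j\ne i$ with $u_j\sigma^i(j)>t$ span~$i$. Hence $\tau'\ge(1-\varepsilon)\tau$.

Taking probabilities over $u_i$ alone, we obtain
\begin{align*}
\PP\bigl[i\in\Gr(u\sigma^i)\bigr]
&\le\PP\bigl[u_i\sigma(i)>(1-\varepsilon)\tau\bigr]\\
&\le\PP\bigl[u_i\sigma(i)>\tau\bigr]+q\varepsilon\,\PP\bigl[u_i\sigma(i)\le\tau\bigr]\\
&=\PP[i\in B]+q\,\EE\bigl[\varepsilon\,\llbracket i\notin B\rrbracket\bigr]\\
&\le\PP[i\in B]+q\,\EE\Bigl[\sum_{j\in B}\varepsilon_{ij}\Bigr].
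\end{align*}
The first line uses~\eqref{eq:thr}, $\sigma^i(i)=\sigma(i)$, and the bound on~$\tau'$. The second is Lemma~\ref{lem:narrow}, and the third is~\eqref{eq:thr} again. For the last, if $i\notin B$, then $B=B_0$ by part~\ref{g:del} of Lemma~\ref{lem:greedy}, and therefore $\varepsilon\le\sum_{j\in B}\varepsilon_{ij}$. Averaging over $u_{-i}$ gives~\eqref{eq:charge}.
\end{proof}

It remains to bound the loss caused by scaling. An optimal agent with a low threshold is likely to enter the greedy set, while one with a high threshold can be displaced only by a valuable agent.

\begin{lemma}\label{lem:value}
For every $\sigma\in\RR^E_+$,
\[
\sum_{i\in E}\sigma(i)P_i(\sigma)\ \ge\ \Bigl(1-\frac1{4q}\Bigr)\max_{I\in\cI}\sigma(I).
\]
\end{lemma}

\begin{proof}
Let $O$ be an independent set that maximizes $\sigma(O)$ and contains only agents with $\sigma(o)>0$. Write $\kappa\coloneqq u\sigma$, $B\coloneqq\Gr(\kappa)$, and $\tau_o\coloneqq\tau_o(\kappa)$. The left-hand side of the statement is $\EE[\sigma(B)]$.

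We begin with a standard exchange argument. For $t>0$, let
\[
B_t\coloneqq\{j\in B\mid\kappa(j)\ge t\},\qquad O_t\coloneqq\{o\in O\setminus B\mid\tau_o\ge t\}.
\]
By part~\ref{g:span} of Lemma~\ref{lem:greedy}, $O_t\subseteq\spn(B_t)$. The disjoint union of $O_t$ and $O\cap B_t$ is thus an independent subset of $\spn(B_t)$ and has at most $|B_t|$ elements. It follows that $|O_t|\le|B_t\setminus O|$. Integrating over $t>0$ gives $\sum_{o\in O\setminus B}\tau_o\le\kappa(B\setminus O)$. Since $\kappa\le\sigma$, we obtain
\begin{equation}\label{eq:exchange}
\sigma(B)\ \ge\ \sum_{o\in O}\bigl(\sigma(o)\llbracket o\in B\rrbracket+\tau_o\llbracket o\notin B\rrbracket\bigr).
\end{equation}

Now fix $o\in O$, condition on $u_{-o}$, and let $t\coloneqq\tau_o/\sigma(o)$. If $t\ge1$, the term of $o$ in~\eqref{eq:exchange} is at least $\sigma(o)$. Otherwise, $o\in B$ with probability $q(1-t)$ by~\eqref{eq:thr}, and the conditional expectation of this term is $\sigma(o)$ times
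\begin{equation}\label{eq:parabola}
q(1-t)+t\bigl(1-q(1-t)\bigr)=1-\frac1{4q}+q\Bigl(t-1+\frac1{2q}\Bigr)^2\ \ge\ 1-\frac1{4q}.
\end{equation}
Taking expectations in~\eqref{eq:exchange} completes the proof.
\end{proof}

The theorem follows by combining the last two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p$ be the output of \SP\ on $(E,\cI,W)$. Lemma~\ref{lem:count}, applied to the estimates $\sigma_{W_{-i}}$ of $\sigma_W$, shows that $p\in Q$. By Lemma~\ref{lem:edmonds}, \SP\ is a selection mechanism. It is impartial because $p_i$ is computed from $W_{-i}$.

Deleting the votes of $i$ leaves its own score unchanged and raises no other score, so $P_i(\sigma_{W_{-i}})\ge P_i(\sigma_W)$ by~\eqref{eq:mon}. Lemma~\ref{lem:value} now yields
\[
\sum_{i\in E}\sigma_W(i)\,p_i\ \ge\ \frac1{1+q}\sum_{i\in E}\sigma_W(i)P_i(\sigma_W)\ \ge\ \frac{4q-1}{4q(1+q)}\,\max_{I\in\cI}\sigma_W(I).
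\]
For $q=\frac{1+\sqrt5}4$ we have $4q-1=\sqrt5$ and $4q(1+q)=\frac{5+3\sqrt5}{2}$. The factor is therefore $\frac{2}{3+\sqrt5}=\frac{3-\sqrt5}{2}$.
\end{proof}

The analysis is tight, already for the selection of a single agent.

\begin{proposition}
For every $\varepsilon>0$, there is a matroid instance of rank one on which \SP\ is not $\bigl(\frac{3-\sqrt5}{2}+\varepsilon\bigr)$-optimal.
\end{proposition}

\begin{proof}
Let $t\coloneqq1-\frac1{2q}\in(0,1)$, and let the feasible sets be those of size at most one. An agent $y$ gives a score of $1$ to an agent $x$ and a score of $t$ to each of $n$ further agents. All other scores are zero, so the optimum is~$1$. We have $p_y=0$, and $\sigma_{W_{-i}}=\sigma_W$ for $i\ne y$. As $n\to\infty$, the threshold of $x$ tends to $t$ in probability, so $P_x\coloneqq P_x(\sigma_W)$ tends to $q(1-t)$. The expected score of the mechanism is at most $(P_x+t(1-P_x))/(1+q)$. By~\eqref{eq:parabola}, this tends to $(1-\frac1{4q})/(1+q)=\frac{3-\sqrt5}{2}$.
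\end{proof}

We do not know how to compute $p$ exactly in polynomial time. It is easy to estimate by sampling, but an estimate may leave~$Q$, and discarding such estimates could violate impartiality. The following proposition avoids this problem. We count operations on real numbers, draws of uniform random numbers, and independence queries as single steps.

\begin{proposition}
Let $\eta\in(0,1)$ and let $p$ be the output of \SP. An independent set with marginals exactly $(1-\eta)p$ can be sampled in expected time polynomial in $m$ and $1/\eta$. The resulting mechanism is impartial and $(1-\eta)\frac{3-\sqrt5}{2}$-optimal.
\end{proposition}

\begin{proof}
One run of the greedy algorithm simulates a coin with bias $P_i(\sigma_{W_{-i}})$. Toss the coin of each agent $N$ times, independently, and let $y_i$ be the frequency of heads times $\frac{1-\eta}{1+q}$. Then $\EE[y]=(1-\eta)p$. Define $z_i\coloneqq(1-\eta)p_i+\eta/m$ if $i$ is not a loop, and $z_i\coloneqq0$ otherwise. The vector $z$ is a convex combination of $p$ and incidence vectors of independent sets of size at most one, so every nonnegative vector below $z$ lies in~$Q$. By Hoeffding's inequality, $\PP[y\notin Q]\le m\exp(-2N\eta^2/m^2)$. Choose $N$ polynomial in $m$ and $1/\eta$ such that this is at most $\phi\eta/m$, where $\phi\coloneqq(N+1)^{-2m}$.

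Let $F$ be the event that $y\notin Q$ or that a further independent coin with bias $\phi$ shows heads. Put $\bar y\coloneqq y$ outside $F$ and $\bar y\coloneqq\EE[y\mid F]$ on~$F$, so that $\EE[\bar y]=(1-\eta)p$. For a loop we have $y_i=0$. For any other agent, $\PP[F]\ge\phi$ and $y_i\le1$ give
\[
\EE[y_i\mid F]\le\frac{\phi\,\EE[y_i]+\PP[y\notin Q]}{\phi}\le z_i.
\]
Thus $\bar y\in Q$ always, and we output an independent set with marginals~$\bar y$.

Testing membership in $Q$ and decomposing a point of $Q$ into independent sets take polynomial time~\cite{Cu}. It remains to compute $\EE[y\mid F]$ when $F$ occurs. Conditioning on $u_i$ and summing over the possible sets of predecessors of $i$ expresses the bias of each coin as the integral of a piecewise polynomial, which takes $2^m\operatorname{poly}(m)$ steps to evaluate. We then enumerate the $(N+1)^m$ possible values of~$y$. Since $\PP[F]\le2\phi$, this contributes a polynomial amount to the expected time.
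\end{proof}

\section{An Upper Bound for Score-Based Mechanisms}

Call a mechanism \emph{score-based} if $\MEC_i(\Gamma)$ depends on $W$ only through the vector $\sigma_{W_{-i}}$. Every such mechanism is impartial. Both \SP\ and the $\frac12$-optimal mechanism of~\cite{CKM} for agents who score at most one other agent are of this kind. With arbitrary scores, reaching $\frac12$ would require looking at who votes for whom.

\begin{theorem}\label{thm:ub}
If a score-based selection mechanism is $\alpha$-optimal on all matroid instances of rank one, then $\alpha\le\frac37$.
\end{theorem}

\begin{proof}
Let $E$ consist of agents $x,y,z$ and a set $N$ of $n$ further agents, let the feasible sets be those of size at most one, and fix $\delta\in(0,1)$. Averaging the mechanism over all relabelings of the agents keeps it score-based and $\alpha$-optimal. We may thus assume that the probability of an agent $i$ depends only on its \emph{view}: its own score and the multiset of the other scores in $\sigma_{W_{-i}}$. We consider three instances, in which all scores not mentioned are zero.

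In the first, $w_{zy}=\delta$, $w_{yx}=2$, and $w_{yj}=1$ for $j\in N$. In the instance with matrix $W_{-y}$, only $y$ has a positive score, so $y$ is selected with probability at least~$\alpha$. By impartiality, the same holds under~$W$. Let $a$ be the probability of $x$, whose view consists of its own score $2$, the scores $\delta$ and $0$, and $n$ scores equal to~$1$. The agents in $N$ have total probability at most $1-a-\alpha$, so $\alpha$-optimality gives $2\alpha\le2a+\delta+(1-a-\alpha)$. Hence
\[
a\ge3\alpha-1-\delta.
\]

In the second instance, $w_{zj}=2$ for all $j\ne z$. The $n+2$ agents other than $z$ have the same view and so the same probability~$b$. By $\alpha$-optimality, $b\ge\alpha/(n+2)$.

In the third, $w_{zx}=w_{zy}=\delta$, $w_{xy}=w_{yx}=2-\delta$, and $w_{xj}=w_{yj}=1$ for $j\in N$. Both $x$ and $y$ have the view that $x$ had in the first instance. All agents other than $z$ have total score~$2$, and the agents in $N$ cast no votes, so these agents have the same view as in the second instance. Since at most one agent is selected,
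\[
1\ \ge\ 2a+nb\ \ge\ 2(3\alpha-1-\delta)+\frac{n}{n+2}\,\alpha.
\]
Letting $\delta\to0$ and $n\to\infty$ yields $7\alpha\le3$.
\end{proof}

\section{Interdependent Valuations}

Lemma~\ref{lem:count} applies to any family of estimates, and such families also arise in auctions. We use the model of~\cite{EGZ,EFMM}. Each bidder $j\in E$ has a private signal $s_j$ from a subset of $\RR_+$ containing~$0$. It also has a private nondecreasing valuation function~$v_j$, which maps the signal profile $s$ to its nonnegative value for being served. The sets of bidders that can be served together form a matroid. The valuation $v_j$ is \emph{self-bounding} if
\[
\sum_{i\in E}\bigl(v_j(s)-v_j(s_{-i},0)\bigr)\le v_j(s)\qquad\text{for all }s.
\]
Every nondecreasing valuation that is submodular over signals is self-bounding~\cite{EGZ,LSZ}.

A mechanism is \emph{truthful} if, in terms of expected utility, reporting one's true signal and valuation is an ex-post Nash equilibrium and is individually rational. We use the following criterion of Eden, Goldner, and Zheng~\cite{EGZ}, as restated in~\cite{EFMM}. Suppose that the probability of serving each bidder $i$ depends only on $s_{-i}$, $v_{-i}$, and the number $v_i(s)$, and is nondecreasing in that number. Then there are payments that make the mechanism truthful.

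\begin{theorem}\label{thm:auction}
For every matroid and for private, nondecreasing, self-bounding valuations, there is a truthful mechanism whose expected welfare is at least $\frac{3-\sqrt5}{2}$ times the optimal welfare.
\end{theorem}

\begin{proof}
Given the reports, let $\sigma(j)\coloneqq v_j(s)$. For each $i$, let $\sigma^i(i)\coloneqq v_i(s)$ and $\sigma^i(j)\coloneqq v_j(s_{-i},0)$ for $j\ne i$. Since the valuations are nondecreasing and self-bounding, these vectors satisfy~\eqref{eq:est}. Serve bidder $i$ with probability $P_i(\sigma^i)/(1+q)$, where $q=\frac{1+\sqrt5}{4}$. These probabilities are feasible by Lemmas~\ref{lem:edmonds} and~\ref{lem:count}. They meet the criterion for truthfulness by the definition of $\sigma^i$ and by~\eqref{eq:mon}. Finally, $P_i(\sigma^i)\ge P_i(\sigma)$ by~\eqref{eq:mon}, so Lemma~\ref{lem:value} gives the welfare guarantee as in the proof of Theorem~\ref{thm:main}.
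\end{proof}

\end{document}
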